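# Cereceda's conjecture holds with O(√d) extra colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cereceda conjectured that the $k$-recolouring graph of an $n$-vertex $d$-degenerate graph has diameter $O_d(n^2)$ whenever $k\ge d+2$. This was known for $k\ge\frac32(d+1)$. We prove it for $k\ge d+\sqrt{2d}+2$, and show that in this range the diameter is in fact $n^{1+o(1)}$. For $k=d+2$ and $d\ge2$ we improve the best known bound from $O_d(n^{d+1})$ to $O_d(n^d\log^3 n)$, which settles the first open case, $d=2$, up to a polylogarithmic factor. Both results also hold for dicolourings of digraphs.

## 1. Introduction

For a graph $G$, let $\mathcal C_k(G)$ be the graph whose vertices are the proper $k$-colourings of $G$, two colourings being adjacent if they differ at exactly one vertex. For a digraph $D$, define $\mathcal D_k(D)$ in the same way using $k$-dicolourings, that is, colourings with no monochromatic directed cycle.

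If $G$ is $d$-degenerate, then $\mathcal C_k(G)$ is connected for $k\ge d+2$. Cereceda [7] conjectured that its diameter is then $O_d(n^2)$, where $n=|V(G)|$. This would be tight for $k=d+2$ [3]. Bartier et al. [1] conjectured that the diameter is linear for $k\ge d+3$. Both conjectures are open for every $d\ge2$ (see [9]). Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald [4] posed the analogue of Cereceda's conjecture for digraphs of min-degeneracy $d$.

### Previous results

The best known bounds for general $d$-degenerate graphs are as follows.

| Number of colours | Diameter | Source |
|---|---|---|
| $k\ge 2d+2$ | $O_d(n)$ | Bousquet and Perarnau [6] |
| $k\ge \frac32(d+1)$ | $O(n^2)$ | Bousquet and Heinrich [5] |
| $k= d+1+s$ | $O_d(n^{1+\lfloor d/s\rfloor})$ | [5]; see also Zheng and Lu [12] |
| $k= d+2$ | $O_d(n^{d+1})$ | [5] |

Bousquet and Heinrich proposed improving the factor $\frac32$ as a way to approach the conjecture.

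Call a digraph *$d$-cycle-degenerate* if its vertices can be ordered so that each vertex $v$ has a set $X(v)$ of at most $d$ earlier vertices meeting every directed cycle whose last vertex is $v$. This notion is due to Nisse, Picasarri-Arrieta and Sau [10]. A digraph of min-degeneracy $d$ is $d$-cycle-degenerate: it has an ordering in which each vertex has at most $d$ earlier in-neighbours or at most $d$ earlier out-neighbours. The first two rows of the table were extended to min-degeneracy in [4]. Those rows and the last were extended to cycle-degeneracy in [10].

### New results

Throughout, $n\ge2$, and $\log$ is the natural logarithm.

**Theorem 1.** *Let $d,s\ge1$ be integers with $\binom s2\ge d$, and let $k\ge d+1+s$. Any two $k$-colourings of an $n$-vertex $d$-degenerate graph $G$ are joined by a path in $\mathcal C_k(G)$ along which each vertex is recoloured at most*
$$\exp\big(C\,d^{3/2}\log(2d)\sqrt{\log n}\big)$$
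*times, where $C$ is an absolute constant. In particular, for fixed $d$,*
$$\operatorname{diam}\mathcal C_k(G)\le n^{1+o(1)}\qquad\text{whenever } k\ge d+\sqrt{2d}+2 .$$
*The same holds for $\mathcal D_k(D)$ when $D$ is an $n$-vertex $d$-cycle-degenerate digraph.*

Thus the bound $O_d(n^2)$ holds, for graphs and for digraphs, with $(1+o(1))d$ colours. This number of colours is asymptotically optimal, since $\mathcal C_{d+1}(K_{d+1})$ is disconnected. The exponent $1$ is also optimal, since the diameter is always at least $n$.

For example, take $d=100$. A quadratic bound was known for $k\ge152$, and the best bound for $k=116$ was $O(n^7)$. Theorem 1 gives $n^{1+o(1)}$ for all $k\ge116$.

**Theorem 2.** *Let $d\ge2$ and $k\ge d+2$. Every $n$-vertex $d$-degenerate graph $G$ satisfies*
$$\operatorname{diam}\mathcal C_k(G)=O_d(n^d\log^3n).$$
*The same holds for $\mathcal D_k(D)$ when $D$ is an $n$-vertex $d$-cycle-degenerate digraph.*

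For $d=2$ and $k=4$ this gives $O(n^2\log^3n)$ in place of $O(n^3)$.

We do not prove the full conjecture: it remains open below the threshold of Theorem 1. Also, our constants depend on $d$, as the formulation of the conjecture in [5] allows.

### Method

Bousquet and Heinrich sweep backwards through a degeneracy ordering. Each step of their sweep may recolour every vertex already treated, so each level of their recursion costs a factor $n$.

Our main new tool is Lemma 5. If a greedy colouring skips one colour at each vertex, chosen according to the distance from a set $U$, then the effect of recolouring $U$ is confined to a bounded distance from $U$. We apply this along a hierarchy of intervals, in such a way that no vertex loses more than one colour over the whole hierarchy. A level of the recursion then costs a factor $n^{o(1)}$ and one spare colour.

A level with $j$ spare colours removes $j$ colours from the palette. So $s$ spare colours suffice for a palette of size $1+(1+2+\dots+s)$.

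Theorem 2 rests on a separate discrepancy argument.

## 2. Framework

Colours are positive integers, and $[k]=\{1,\dots,k\}$. An *instance* $(G,L)$ is a graph with a linear order on its vertices and a finite list $L(v)$ of colours for each vertex. Induced subgraphs inherit the order. The *parents* of $v$ are its earlier neighbours, and its *children* are its later neighbours. Write $p_G(v)$ for the number of parents. The *slack* of $v$ is
$$|L(v)|-p_G(v)-1 .$$
We say that $L$ *has slack $s$* if every vertex has slack at least $s$. All slacks below are nonnegative.

An *$L$-colouring* is a proper colouring from the lists. A *sequence* is a finite sequence of maps $V(G)\to\mathbb N$ in which consecutive maps differ at no more than one vertex. Its *cost* is the largest number of times that any one vertex changes colour. It is an *$L$-sequence* if all its terms are $L$-colourings.

The *greedy colouring* $g(L)$ gives each vertex in turn the least colour of its list not used on a parent.

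Let $U$ be an initial segment of the order, and let $\alpha:U\to\mathbb N$ be any map. The *residual instance* $(G-U,L^\alpha)$ has lists
$$L^\alpha(v)=L(v)\setminus\{\alpha(u): u\in U\text{ is a parent of }v\}.$$
A vertex loses at least as many parents as colours, so its slack does not decrease. We write $g(L,\alpha)=\alpha\cup g(L^\alpha)$ for the greedy extension of $\alpha$.

We allow $\alpha$ to be improper in order to treat digraphs at the same time. A map $\psi:V(G)\to\mathbb N$ is *$\alpha$-valid* if there is an initial segment $P\subseteq U$, possibly empty, such that:

- $\psi=\alpha$ on $P$;
- for every $v\notin P$, the colour $\psi(v)$ lies in $L(v)$ and differs from the colours of all parents of $v$.

If $\alpha$ is an $L$-colouring of $G[U]$, then every $\alpha$-valid map is an $L$-colouring of $G$.

Fix $n$. From now on all instances have at most $n$ vertices. Let $F(k,s)$ be the least positive integer (or $\infty$ if there is none) with the following property:

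> For every instance with lists in $[k]$ and slack $s$, and every $\alpha:V(G)\to\mathbb N$, there is a sequence of $\alpha$-valid maps from $\alpha$ to $g(L)$ of cost at most $F(k,s)$.

By renaming colours and passing through $g(L)$, we obtain:

**(∗)** *If an instance has slack $s$ and its lists contain at most $k$ colours in total, then any two $L$-colourings are joined by an $L$-sequence of cost at most $2F(k,s)$.*

**Lemma 3.** *Let $k,q\ge d+1+s$. Any two $k$-colourings of an $n$-vertex $d$-degenerate graph are joined by a sequence of $k$-colourings of cost at most $2F(q,s)$. The same holds for $k$-dicolourings of an $n$-vertex $d$-cycle-degenerate digraph.*

*Proof.* For a graph $G$, choose an order in which each vertex has at most $d$ parents. For a digraph, take the order from the definition, and let $G$ be the graph in which the parents of $v$ are the vertices of $X(v)$. (This auxiliary graph is as in [4].) The lists $L(v)=[d+1+s]$ have slack $s$ and lie in $[q]\cap[k]$.

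It suffices to check that if $\alpha$ is a $k$-colouring or $k$-dicolouring, then so is every $\alpha$-valid map $\psi$, because we can then join both given colourings to $g(L)$.

For graphs this is immediate. For digraphs, suppose that $\psi$ has a monochromatic directed cycle, with last vertex $v$. If $v\in P$, the whole cycle lies in $P$ and is monochromatic under $\alpha$. If $v\notin P$, the cycle contains a parent of $v$ with colour $\psi(v)$. Both are impossible. ∎

## 3. Proof of Theorem 1

Fix integers $k>s\ge1$ with $F(k-s,s-1)<\infty$, and put
$$T=4F(k-s,s-1).$$
In Sections 3.1–3.3 all lists lie in $[k]$. Call an instance *admissible* if
$$|L(v)\setminus\{1\}|\ge p_G(v)+s\qquad\text{for every }v .$$
Equivalently, every vertex has slack at least $s-1$, and every vertex whose list contains $1$ has slack at least $s$. Residual instances of admissible instances are admissible.

### 3.1 Switching between greedy colourings

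The first lemma is a variant of the "full colours" argument of [5].

**Lemma 4.** *Let $(G,L)$ be admissible. Let $M$ be a list assignment of slack $s-1$ with $M(v)\subseteq L(v)$ for all $v$. Then $g(L)$ and $g(M)$ are joined by an $L$-sequence of cost at most $T$.*

*Proof.* By admissibility, $|L(v)\setminus[s]|\ge p_G(v)+1$ for all $v$. Hence there is an $L$-colouring $\gamma$ that uses no colour of $[s]$. We join $\gamma$ to $\varphi=g(M)$ at cost at most $T/2$. This suffices, as the same argument applies with $M=L$.

Let $Y=\varphi^{-1}([s])$. Starting from $\gamma$, give the vertices of $Y$ their $\varphi$-colours, one at a time. Each step is proper, because $\gamma$ avoids $[s]$ and $\varphi$ is proper.

Let $v\notin Y$. Since $\varphi$ is greedy, every colour of $M(v)\cap[s]$ appears under $\varphi$ on a parent of $v$, and these parents lie in $Y$. Therefore
$$|L(v)\setminus[s]|\ \ge\ |M(v)|-|M(v)\cap[s]|\ \ge\ p_{G-Y}(v)+s .$$
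So $G-Y$, with lists $L(v)\setminus[s]$, has slack $s-1$ and at most $k-s$ colours. By (∗), we can transform $\gamma$ into $\varphi$ on $G-Y$ at cost at most $T/2$ without using a colour of $[s]$. This creates no conflict with $Y$. Each vertex of $Y$ is recoloured only once. ∎

### 3.2 Confining the effect of a change

**Lemma 5.** *Let $(G,L)$ be admissible and let $U$ be an initial segment. Let $\delta:V(G)\to\mathbb Z\cup\{\infty\}$ satisfy:*

- *(a) $\delta(v)\le\delta(u)+1$ whenever $u$ is a parent of $v$;*
- *(b) $\delta\le0$ on $U$;*
- *(c) every vertex with $\delta(v)\le k$ has slack at least $s$.*

*Put $L^*(v)=L(v)\setminus\{\delta(v)\}$. Then $L^*$ has slack $s-1$. Moreover, there are a partition $V(G)=W\cup Z$, an $L$-colouring $\zeta$ of $G[Z]$, and lists $L'(w)\subseteq L(w)$ for $w\in W$, such that:*

- *(i) $W$ contains $U$ and all children of vertices of $U$, and $\delta<k$ on $W$;*
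- *(ii) $(G[W],L')$ is admissible, and its vertices with $\delta\le0$ have slack at least $s$;*
- *(iii) $\zeta(z)\notin L'(w)$ whenever $z\in Z$ and $w\in W$ are adjacent;*
- *(iv) $g(L^*)=\zeta\cup g(L')$, and $g(L^*,\alpha)=\zeta\cup g(L',\alpha)$ for every $\alpha:U\to\mathbb N$.*

The point of (iv) is that $\zeta$ does not depend on $\alpha$.

*Proof.* A vertex loses a colour in $L^*$ only if $1\le\delta(v)\le k$. By (c) and admissibility, $L^*$ has slack $s-1$.

Scan the vertices in order. On reaching $v$, let $C(v)$ be the set of $\zeta$-colours of the parents of $v$ that lie in $Z$.

- If $L(v)\setminus C(v)$ contains a colour smaller than $\delta(v)$, put $v$ in $Z$ and let $\zeta(v)$ be the least such colour.
- Otherwise put $v$ in $W$ and set $L'(v)=L^*(v)\setminus C(v)$.

Then $\zeta$ is an $L$-colouring of $G[Z]$. By construction,
$$\text{every colour of }L'(w)\text{ is greater than }\delta(w)\qquad(w\in W).\tag{1}$$
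In passing from $(G,L^*)$ to $(G[W],L')$, a vertex loses at least as many parents as colours, so its slack does not decrease. In particular, $L'$ has slack $s-1\ge0$.

(i) By (a) and (b), the vertices of $U$ and their children have $\delta\le1$, so they lie in $W$. For $w\in W$, the list $L'(w)$ is a nonempty subset of $[k]$, so (1) gives $\delta(w)<k$.

(ii) If $\delta(w)\le0$, then $L^*(w)=L(w)$, so $w$ has slack at least $s$ by (c). If $\delta(w)\ge1$, then $w$ has slack at least $s-1$, and $1\notin L'(w)$ by (1).

(iii) If $z$ is a parent of $w$, then $\zeta(z)\in C(w)$. If $z$ is a child of $w$, then $\zeta(z)<\delta(z)\le\delta(w)+1$, so $\zeta(z)\le\delta(w)$ and (1) applies.

(iv) Let $\psi=\zeta\cup g(L',\alpha)$. We check that each vertex $v\notin U$ receives the least colour of $L^*(v)$ not used by $\psi$ on a parent.

If $v\in W$, the colours of $L^*(v)$ unused on parents are exactly the colours of $L'(v)$ unused on parents in $W$. The least of these is $\psi(v)$.

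If $v\in Z$, then $\zeta(v)\in L^*(v)\setminus C(v)$, and all smaller colours of $L^*(v)$ lie in $C(v)$. A parent $w\in W$ of $v$ is not in $U$, by (i). Hence $\psi(w)\in L'(w)$, and $\psi(w)\ne\zeta(v)$ by (iii).

Thus $\psi=g(L^*,\alpha)$. The same check, made at every vertex, gives $g(L^*)=\zeta\cup g(L')$. ∎

### 3.3 The hierarchical sweep

**Proposition 6.** *If $B,H$ are positive integers with $B^H\ge n$, then*
$$F(k,s)\le 16\,B\,H\,k^{kH}\,F(k-s,s-1).$$

*Proof.* Let $(G_0,L_0)$ be a nonempty instance of slack $s$. For $U\subseteq V(G_0)$, let $\operatorname{dist}(U,v)$ be the least length of a path in $G_0$ from $U$ to $v$ in which every step goes from a parent to a child. It is $\infty$ if there is no such path. Distances are always measured in $G_0$, even when we work in a subgraph.

Build a rooted tree whose nodes are nonempty intervals of the vertex order, a node of height $h$ having at most $B^h$ vertices. The root is $V(G_0)$ and has height $H$. Each node of height $h\ge1$ is partitioned into at most $B$ nodes of height $h-1$. Nodes of height $0$ are single vertices. Nodes of different heights are regarded as distinct, even if they are equal as sets.

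Put $r_h=kh+1$. For a node $U$ and a vertex $v$, let $m_U(v)$ be the number of nodes $U'$ strictly below $U$ in the tree with $\operatorname{dist}(U',v)\le kH$.

**Claim.** *Let $U$ be a node of height $h$. Let $(G,L)$ be an admissible instance, where $G$ is an induced subgraph of $G_0$ having $U$ as an initial segment. Suppose that every $v\in V(G)$ with $\operatorname{dist}(U,v)\le r_h$ has slack at least $s$. Then, for every $\alpha:U\to\mathbb N$, there is a sequence of $\alpha$-valid maps from $g(L,\alpha)$ to $g(L)$ that recolours each $v\in V(G)$ at most $2BT(1+m_U(v))$ times.*

We use induction on $h$.

*Base case.* Let $U=\{u\}$, $a=\alpha(u)$ and $b=\min L(u)$. Let $L^a$ and $L^b$ be the residual lists on $G-u$ when $u$ has colour $a$ and $b$ respectively. Both residual instances are admissible. Put $M(v)=L^a(v)\cap L^b(v)$.

Since $r_0=1$, each child of $u$ has slack at least $s$ in $(G,L)$. In $(G-u,M)$ it has lost one parent and at most two colours. The other vertices are unaffected, so $M$ has slack $s-1$.

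Keeping colour $a$ on $u$, use Lemma 4 to pass from $g(L^a)$ to $g(M)$. Give $u$ colour $b$. Then use Lemma 4 to pass from $g(M)$ to $g(L^b)$. All maps are $\alpha$-valid, the last one is $g(L)$, and the cost is at most $2T$.

*Inductive step.* Let $U_1,\dots,U_t$, with $t\le B$, be the nodes of height $h-1$ that partition $U$, from earliest to latest. Put
$$\varphi_i=g\big(L,\alpha|_{U_1\cup\dots\cup U_i}\big).$$
Then $\varphi_t=g(L,\alpha)$ and $\varphi_0=g(L)$. For $i=t,t-1,\dots,1$ we transform $\varphi_i$ into $\varphi_{i-1}$.

During stage $i$, the vertices of $U_1\cup\dots\cup U_{i-1}$ keep their $\alpha$-colours. Let $(G_i,L_i)$ be the corresponding residual instance, and let $\alpha_i=\alpha|_{U_i}$. This instance is admissible and has $U_i$ as an initial segment. Our task in it is to pass from $g(L_i,\alpha_i)$ to $g(L_i)$.

Apply Lemma 5 to $(G_i,L_i)$ and $U_i$, with
$$\delta(v)=\operatorname{dist}(U_i,v)-r_{h-1}.$$
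Conditions (a) and (b) are clear. For (c), if $\delta(v)\le k$, then
$$\operatorname{dist}(U,v)\le\operatorname{dist}(U_i,v)\le r_{h-1}+k=r_h,$$
so $v$ has slack at least $s$ in $(G,L)$, and hence in $(G_i,L_i)$. Let $L_i^*,W,Z,\zeta,L'$ be given by the lemma. We make three moves.

1. **From $g(L_i,\alpha_i)$ to $g(L_i^*,\alpha_i)$.** Keep $\alpha_i$ fixed, and apply Lemma 4 to the admissible instance $(G_i-U_i,L_i^{\alpha_i})$ with $M=(L_i^*)^{\alpha_i}$. The cost is at most $T$.

2. **From $g(L_i^*,\alpha_i)$ to $g(L_i^*)$.** By Lemma 5(iv), these maps are $\zeta\cup g(L',\alpha_i)$ and $\zeta\cup g(L')$. By (i) and (ii), the instance $(G_i[W],L')$ satisfies the hypotheses of the Claim for the node $U_i$. Use the sequence on $W$ given by induction, keeping $\zeta$ fixed on $Z$.

3. **From $g(L_i^*)$ to $g(L_i)$.** Apply Lemma 4 to $(G_i,L_i)$ with $M=L_i^*$. The cost is at most $T$.

All maps in moves 1 and 3 are $\alpha_i$-valid for $(G_i,L_i)$. So are those in move 2. Indeed, by (i), a vertex $w\in W$ with a neighbour in $Z$ lies outside the initial segment $U_i$. Its colour therefore stays in $L'(w)$, and by (iii) it never conflicts with $\zeta$. After we restore the fixed vertices of $U_1\cup\dots\cup U_{i-1}$, all these maps are $\alpha$-valid for $(G,L)$.

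Move 2 recolours only vertices of $W$. By (i), these satisfy
$$\operatorname{dist}(U_i,v)\le r_{h-1}+k-1=kh\le kH.$$
Over all stages, a vertex $v$ is therefore recoloured at most
$$2tT+\sum_{i:\ \operatorname{dist}(U_i,v)\le kH}2BT\big(1+m_{U_i}(v)\big)\ \le\ 2BT\big(1+m_U(v)\big)$$
times. This proves the Claim.

Apply the Claim to $(G_0,L_0)$ and the root $U=V(G_0)$, for which $g(L_0,\alpha)=\alpha$. Every vertex has at most $k-1$ parents. So for each $v$, the number of vertices $u$ with $\operatorname{dist}(\{u\},v)\le kH$ is at most
$$\sum_{j=0}^{kH}(k-1)^j\le k^{kH}.$$
Nodes of equal height are disjoint, so $m_U(v)\le Hk^{kH}$. The cost is thus at most
$$2BT(1+Hk^{kH})\le16\,B\,H\,k^{kH}F(k-s,s-1).\qquad∎$$

### 3.4 Completing the proof

Take $H=\lceil\sqrt{\log n}\,\rceil\le2\sqrt{\log n}$ and $B=\lceil n^{1/H}\rceil\le2e^H$. Since $k\ge2$,
$$16BHk^{kH}\le(32e)^Hk^{kH}\le k^{5kH}.$$
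Proposition 6 therefore gives, for all $k>s\ge1$,
$$F(k,s)\le k^{10k\sqrt{\log n}}\;F(k-s,s-1).\tag{2}$$

Let $K_s=1+s(s+1)/2$, so that $K_s-s=K_{s-1}$. We have $F(K_0,0)=F(1,0)=1$: such an instance has no edges, and we give its vertices colour $1$ from last to first. Iterating (2) yields
$$F(K_s,s)\le K_s^{\,10sK_s\sqrt{\log n}}.\tag{3}$$

In Theorem 1 we may take $s$ to be the least integer with $\binom s2\ge d$. Then $s=O(\sqrt d)$, $K_s=O(d)$, and
$$d+1+s\le\binom s2+1+s=K_s .$$
Lemma 3 with $q=K_s$, together with (3), gives the stated bound on the number of recolourings of each vertex.

Finally, if $k\ge d+\sqrt{2d}+2$, then $s=k-d-1$ satisfies $s(s-1)\ge2d$, so the hypothesis of the theorem holds. ∎

By (∗), inequality (3) also gives a list version of Theorem 1, for every instance of slack $s$ whose lists contain at most $K_s$ colours in total.

## 4. Proof of Theorem 2

In this section all instances have slack $1$. For an instance with lists in $[k]$, a *first-fit colouring* is a greedy colouring with respect to an arbitrary order of the colours in $[k]$. Such a colouring never uses the last colour of that order.

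Let $E(k)$ be the least positive integer (or $\infty$) such that, in every such instance, any two first-fit colourings are joined by an $L$-sequence of cost at most $E(k)$.

For a colour $c$, define an independent set $I_c$ by scanning the vertices in order: $v\in I_c$ if $c\in L(v)$ and no parent of $v$ lies in $I_c$. This is the class of colour $c$ in every first-fit colouring whose order begins with $c$. A vertex outside $I_c$ whose list contains $c$ has a parent in $I_c$. Hence
$$G_c:=G-I_c,\ \text{ with lists }L(v)\setminus\{c\},\ \text{ has slack }1.\tag{4}$$

The next lemma is essentially the recursion of [5].

**Lemma 7.** *For $k\ge3$ we have $F(k,1)\le2nE(k)$ and $E(k)\le4F(k-1,1)$.*

*Proof.* Let the vertices be $v_1,\dots,v_m$ in order, and let $\alpha$ be any map on them. Put $\varphi_i=g(L,\alpha|_{\{v_1,\dots,v_i\}})$. For the first inequality, it suffices to pass from $\varphi_i$ to $\varphi_{i-1}$ through $\alpha$-valid maps at cost at most $2E(k)$. By passing to a residual instance, we may assume that $u=v_i$ is the first vertex.

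Put $a=\alpha(u)$ and $b=\min L(u)$, and let $L^a,L^b$ be the corresponding residual lists on $G-u$. Order $[k]$ so that the colours of $\{a,b\}\cap[k]$ come last. Each child $v$ of $u$ has at least $p_{G-u}(v)+1$ colours outside $\{a,b\}$, and these lie in both of its residual lists. Every other vertex has identical residual lists. By induction along the vertex order, $L^a$ and $L^b$ have the same first-fit colouring $\chi$ for this order of colours.

Pass from $g(L^a)$ to $\chi$, give $u$ colour $b$, and pass from $\chi$ to $g(L^b)$. The cost is at most $2E(k)$.

For the second inequality, let $\varphi,\psi$ be first-fit colourings whose orders begin with $c,e$ respectively. If $c=e$, then (4) and (∗) join them at cost at most $2F(k-1,1)$.

If $c\ne e$, first join $\varphi$ in this way to a first-fit colouring whose order begins with $c$ and ends with $e$. This colouring avoids $e$, so we can give colour $e$ to all of $I_e$. Then use (4) and (∗) on $G_e$ to reach $\psi$. The total cost is at most $4F(k-1,1)$. ∎

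The gain in Theorem 2 comes from showing that $E(4)$ is polylogarithmic. We use the standard height functions of $3$-colourings (see [8]).

Consider an instance with three colours, identified with $\mathbb Z/3\mathbb Z$. Every vertex has at most one parent, so the graph is a rooted forest. Every vertex other than a root has all three colours in its list.

Given a colouring $\varphi$, the *increment* of an edge from a parent $u$ to a child $v$ is the element of $\{-1,1\}$ congruent to $\varphi(v)-\varphi(u)$. The *height* $h_\varphi(v)$ is the sum of the increments on the path from the root to $v$. Call $\varphi$ *$D$-flat* if $|h_\varphi|\le D$ everywhere. Increments alternate along a two-coloured downward path, so a colouring that uses only two colours is $1$-flat.

**Lemma 8.** *In such an instance, any two $D$-flat $L$-colourings $\varphi,\psi$ are joined by an $L$-sequence of cost at most $D+1$.*

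*Proof.* Treat each tree separately, and let $r$ be its root. Choose integers $a\equiv\varphi(r)$ and $b\equiv\psi(r)$ modulo $3$ with $a-b\in\{-2,0,2\}$. Put $f=a+h_\varphi$ and $f'=b+h_\psi$. These functions reduce to $\varphi$ and $\psi$ modulo $3$, and each changes by $\pm1$ along every edge. The difference $f-f'$ is even everywhere, and $|f-f'|\le2D+2$.

Suppose $f>f'$ at some vertex. Among such vertices choose $v$ with $f(v)$ largest. A neighbour $w$ with $f(w)=f(v)+1$ would satisfy $f(w)\ge f'(v)+3>f'(w)$, contrary to the choice of $v$. So all neighbours have value $f(v)-1$, and we may decrease $f(v)$ by $2$. The new function still changes by $\pm1$ along every edge, and so reduces to a proper colouring. The case $f<f'$ is symmetric.

Repeat until $f=f'$. Each vertex changes at most $D+1$ times. The root changes at most once, directly to $\psi(r)$, so all lists are respected. ∎

We also need the following theorem.

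**Beck–Fiala theorem [2].** *If each element of a finite set lies in at most $t$ members of a family of subsets, then the elements can be given signs $\pm1$ so that the sum over each member has absolute value at most $2t$.*

**Lemma 9.** *With $\ell=1+\lfloor\log_2n\rfloor$, we have $E(4)\le34\ell^3+3$.*

*Proof.* Let $\varphi,\psi$ be first-fit colourings of an instance with lists in $[4]$. By (4), each $G_c$ is a three-colour instance, and hence a rooted forest. A first-fit colouring whose order begins with $c$ uses at most two colours on $G_c$, so it is $1$-flat there.

If the two orders begin with the same colour, Lemma 8 finishes the proof. Otherwise, rename the colours so that the order of $\varphi$ begins with $1$ and that of $\psi$ begins with $2$.

*Two intermediate colourings.* Let $Q=G-(I_1\cup I_2)$, an induced subforest of both $G_1$ and $G_2$. Each component $K$ of $Q$ has a unique vertex $t_K$ with no parent in $Q$. All other vertices of $K$ have both $3$ and $4$ in their lists. The list of $t_K$ contains at least one of $3$ and $4$: otherwise it would be $\{1,2\}$, so $t_K$ would have no parent in $G$ and would lie in $I_1$. Thus $K$ has an $L$-colouring with colours $3$ and $4$.

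Call $K$ *free* if $\{3,4\}\subseteq L(t_K)$. This holds whenever $t_K$ has a parent in $G_1$ or in $G_2$. A free component has two colourings with colours $3$ and $4$. Encode them by a sign $x_K$, equal to $+1$ if $t_K$ has colour $3$ and to $-1$ otherwise.

Given the signs, we obtain a colouring $\rho$ of $Q$ and two $L$-colourings of $G$:

- $\varphi_1$ equals $1$ on $I_1$, equals $2$ on $I_2\setminus I_1$, and equals $\rho$ on $Q$;
- $\varphi_2$ equals $2$ on $I_2$, equals $1$ on $I_1\setminus I_2$, and equals $\rho$ on $Q$.

They differ only on the independent set $I_1\cap I_2$, so they are joined at cost at most $1$.

We will choose the signs so that $\varphi_j$ is $17\ell^3$-flat on $G_j$ for both $j=1$ and $j=2$. Lemma 8 then joins $\varphi$ to $\varphi_1$, and $\varphi_2$ to $\psi$, each at cost at most $17\ell^3+1$. This will prove the lemma.

*Heights in terms of the signs.* Consider $\varphi_1$ on $G_1$; the other forest is symmetric. Identify the colours $2,3,4$ with $0,1,-1$ modulo $3$. Put $A=I_2\setminus I_1$. This set is independent, and $V(G_1)=A\cup V(Q)$.

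A *passage* is a downward path $a,q_1,\dots,q_m,a'$ in $G_1$ with $a,a'\in A$ and all $q_i\in V(Q)$. Here $q_1=t_K$ for a free component $K$. The colours along the passage are $0,x_K,-x_K,x_K,\dots,0$. Its total increment is therefore $3x_K$ if $m$ is even, and $0$ if $m$ is odd.

Partition the vertices of $G_1$ into *heavy paths* [11], by joining each non-leaf vertex to one child with the largest subtree. Moving down any other edge at least halves the size of the subtree. Hence a downward path from a root meets at most $\ell$ heavy paths, each in an initial subpath.

For each heavy path $P$, list in order the components $K$ arising from passages contained in $P$ with $m$ even. Each component occurs at most once in all these lists together, since $t_K$ lies on only one heavy path.

Cut an initial subpath of $P$ at its vertices in $A$. This produces passages and at most two end pieces. Each end piece consists of a two-coloured path and at most one further edge, so its total increment has absolute value at most $2$. Consequently:

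**(†)** *The total increment of an initial subpath of $P$ differs by at most $4$ from $3\sum x_K$, where the sum is over a prefix of the list of $P$.*

*Choosing the signs.* Form these lists for both $G_1$ and $G_2$. In each list, take all dyadic blocks of positions $\{j2^i+1,\dots,(j+1)2^i\}$ that fit inside the list. Each free component lies in at most $2\ell$ blocks in total. By the Beck–Fiala theorem, there are signs for which every block sum has absolute value at most $4\ell$.

Every prefix is a disjoint union of at most $\ell$ blocks, so its sum has absolute value at most $4\ell^2$. By (†), and counting the edges between heavy paths, every height in either forest has absolute value at most
$$\ell\,(12\ell^2+4+1)\le17\ell^3 .\qquad∎$$

*Proof of Theorem 2.* Lemmas 7 and 9 give $F(4,1)=O(n\log^3n)$. Lemma 7 also gives $F(k,1)\le8nF(k-1,1)$. Hence, for $d\ge2$,
$$F(d+2,1)=O\big((8n)^{d-1}\log^3n\big).$$
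Apply Lemma 3 with $s=1$ and $q=d+2$, and sum over the $n$ vertices. ∎
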